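\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cont}{\mathfrak c}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Discontinuous Separable Norms on Profinite Groups}
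\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact metrizable group is separable norm complete if every separable
conjugation-invariant norm on the underlying abstract group induces the given
topology. Compact simple Lie groups and the groups
$\mathrm{SL}_n(\mathbb Z_p)$ have this property, while $\mathbb Z_p$ does not.

Polterovich, Shalom and Shem-Tov raised the question whether every finitely
generated FAb profinite group is separable norm complete, which would
strengthen a theorem of Nikolov and Segal. We show that the answer is no. In
fact, the property fails for every Golod--Shafarevich pro-$p$ group, and for
the profinite completion of $\operatorname{Aut}(F_n)$, $n\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{norm} on a group $G$ is a function $\nu:G\to[0,\infty)$ which vanishes
exactly at the identity and satisfies
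\[
\nu(g^{-1})=\nu(g),\qquad
\nu(gh)\leq\nu(g)+\nu(h),\qquad
\nu(hgh^{-1})=\nu(g).
\]
It is \emph{separable} if the bi-invariant metric $\nu(g^{-1}h)$ is separable.
The topology of a compact metrizable group $G$ is always induced by a norm.
Following \cite[Definition~1.15]{PSS}, we call $G$ \emph{separable norm
complete} if every separable norm on $G$ induces this topology. No
measurability is required of the norm, so this is an automatic continuity
property. It amounts to saying that every abstract homomorphism from $G$ to a
separable group with a bi-invariant metric is continuous.

Automatic continuity for such targets was introduced by Dowerk and Thom
\cite{DT}, who proved it for $\mathrm{SU}(n)$. Polterovich, Shalom and Shem-Tov
\cite{PSS} proved it for all compact simple real and $p$-adic Lie groups, and
for groups such as $\SL_n(\F_p[[t]])$, $n\geq3$. The invariance of the metric
cannot be dropped, since $\SL_n(\mathbb Z_p)$ acts discontinuously on a
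countable set \cite{Kallman,Thomas}.

For general profinite groups, the main results in this direction are due to
Nikolov and Segal. Let $G$ be a (topologically) finitely generated profinite
group. They proved that every homomorphism from $G$ to a finite group is
continuous \cite{NS07}. They later proved the same for all countable discrete
targets, provided that $G$ is \emph{FAb}, that is, every open subgroup of $G$
has finite abelianization \cite{NS12}.

A countable discrete group is the simplest example of a separable group with a
bi-invariant metric. This led Polterovich, Shalom and Shem-Tov to the question
whether every finitely generated FAb profinite group is separable norm
complete; see the discussion following \cite[Theorem~1.16]{PSS}.

We answer this question negatively, by showing that the growth of the group
algebra is an obstruction. Let $P$ be a finitely generated pro-$p$ group, and
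let $I$ be the augmentation ideal of $\F_p[[P]]$. We say that $P$ has
\emph{exponential growth} if the series
\[
\mathcal H_P(t)=\sum_{m\geq0}\dim(I^m/I^{m+1})\,t^m
\]
diverges at some $t\in(0,1)$. By the Golod--Shafarevich inequality, this holds
for every Golod--Shafarevich pro-$p$ group \cite{GS,ErshovSurvey}. Write
$\cont$ for the cardinality of the continuum.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated profinite group. Suppose that, for some prime
$p$, the maximal pro-$p$ quotient of some open normal subgroup of $G$ has
exponential growth. Then $G$ has a discontinuous homomorphism to a Polish group
with a bi-invariant metric, and the separable norms on $G$ induce $2^{\cont}$
distinct topologies. In particular, $G$ is not separable norm complete.
\end{theorem}

Many familiar FAb groups satisfy the hypothesis.

\begin{corollary}\label{cor:examples}
The following finitely generated profinite groups are FAb and are not separable
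norm complete:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the Galois group of the Hilbert $2$-class field tower of
$\mathbb Q(\sqrt{-30030})$;
\item the pro-$p$ completions of Ershov's Golod--Shafarevich groups with
Property~$(T)$ \cite{Ershov};
\item the profinite completion of $\Aut(F_n)$, for $n\geq4$.
\end{enumerate}
\end{corollary}

The model for the proof is the classical construction of wild homomorphisms of
algebraic groups from discontinuous derivations of the ground field; see
\cite{BT}. In characteristic zero, a derivation may be prescribed arbitrarily
on a transcendence basis. We construct a separable complete rank ring $Q$ and a
continuous homomorphism $G\to Q^\times$, and we show that a $1$-cocycle
$G\to Q$ may be prescribed arbitrarily on a suitable subset of $G$ of
cardinality $\cont$ (Proposition~\ref{prop:interpolation}). The cocycles then
give homomorphisms $G\to\GL_2(Q)$.

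The ring $Q$ comes from the action of $G$ on a sequence of finite abelian
sections, and exponential growth is used twice. First, it makes each element of
a small open subgroup move only a small part of a section, which gives
separability. Second, it makes the sections much larger than the groups acting
on them. A counting argument then shows that Haar-random elements of $G$ behave
like independent transcendentals. The proof applies to every metrizable
profinite group with such sections (Theorem~\ref{thm:criterion}).

On the other hand, the question has a positive answer for pro-$p$ groups which
are small in the following sense. A pro-$p$ group has \emph{finite lower rank}
if, for some $d$, its $d$-generated open subgroups form a base of neighborhoods
of the identity. For example, $p$-adic analytic pro-$p$ groups have this
property.

\begin{proposition}\label{prop:positive}
Every FAb pro-$p$ group of finite lower rank is separable norm complete.
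\end{proposition}

We do not know which FAb pro-$p$ groups of subexponential growth and infinite
lower rank are separable norm complete.

Section~2 contains the counting argument. In Section~3 we recall the facts we
need about rank rings and use them to construct cocycles. The abelian sections
are produced in Section~4, and the results stated above are deduced in
Section~5.

\section{Abelian sections and generic tuples}

Throughout this section and the next, $G$ is a metrizable profinite group and
$p$ is a prime. If $L\leq N$ are open normal subgroups of $G$ and $N/L$ is an
elementary abelian $p$-group, we regard $N/L$ as an $\F_p$-vector space on which
$G$ acts by conjugation.

\begin{definition}\label{def:admissible}
For $n\geq1$, let $L_n\leq N_n$ be open normal subgroups of $G$ such that
$W_n=N_n/L_n$ is an elementary abelian $p$-group of dimension $w_n\geq n$. Let
$\pi_n:G\to\GL(W_n)$ be the conjugation action. The sequence $(W_n)$ is
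\emph{admissible} if the following conditions hold.
\begin{enumerate}[label=(\Alph*)]
\item\label{cond:A} $\log_p[G:N_n]=o(w_n)$.
\item\label{cond:B} For every $\varepsilon>0$ there is an open subgroup
$K\leq G$ such that
\[
\limsup_{n\to\infty}\frac{\rank(\pi_n(k)-1)}{w_n}\leq\varepsilon
\qquad(k\in K).
\]
\end{enumerate}
\end{definition}

Fix an admissible sequence. By a \emph{system} in $s$ unknowns we mean a subset
$\cR\subseteq\{1,\ldots,s\}^3$, and by a \emph{solution} of $\cR$ a tuple
$x\in G^s$ such that
\[
x_ax_b=x_c\qquad\text{for all }(a,b,c)\in\cR.
\]
The linearization of $\cR$ at a solution $x$ has the solution space
\[
Z_n(\cR,x)=
\bigl\{v\in W_n^s:\ v_c=v_a+\pi_n(x_a)v_b\text{ for all }(a,b,c)\in\cR\bigr\}.
\]
For $t\leq s$, let $Z_n^t(\cR,x)\subseteq W_n^t$ be its projection to the first
$t$ coordinates.

\begin{definition}\label{def:generic}
A tuple $y\in G^t$ is \emph{generic} if, for every $s\geq t$, every system $\cR$
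in $s$ unknowns and every solution $x$ of $\cR$ with $(x_1,\ldots,x_t)=y$, we
have
\[
\codim Z_n^t(\cR,x)=o(w_n).
\]
Here the codimension is taken in $W_n^t$.
\end{definition}

The next lemma plays the role of Sard's theorem.

\begin{lemma}[Almost every tuple is generic]\label{lem:generic}
For every $t\geq1$, the non-generic tuples are contained in a Borel subset of
$G^t$ of Haar measure zero.
\end{lemma}

\begin{proof}
Fix $s\geq t$, a system $\cR$ in $s$ unknowns and a rational $\delta>0$. Call a
solution $x$ of $\cR$ \emph{$n$-critical} if
\[
\codim Z_n^t(\cR,x)\geq\delta w_n.
\]
Let $B_n\subseteq G^t$ be the union of the cosets of $L_n^t$ which contain the
initial segment $(x_1,\ldots,x_t)$ of some $n$-critical solution. It is a clopen
set.

Consider a coset of $N_n^s$ in $G^s$ which contains an $n$-critical solution
$x$. Any solution $x'$ in this coset has the form $x'_i=u_ix_i$ with
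$u_i\in N_n$. For $(a,b,c)\in\cR$, the equations $x_ax_b=x_c$ and
$x'_ax'_b=x'_c$ give
\[
u_c=u_a\cdot x_au_bx_a^{-1}.
\]
Hence the image of $(u_1,\ldots,u_s)$ in $W_n^s$ lies in $Z_n(\cR,x)$. It
follows that the initial segments of all the solutions in this coset lie in at
most
\[
|Z_n^t(\cR,x)|\leq p^{(t-\delta)w_n}
\]
cosets of $L_n^t$.

There are $[G:N_n]^s$ cosets of $N_n^s$, and each coset of $L_n^t$ has measure
$[G:L_n]^{-t}\leq p^{-tw_n}$. Thus the measure of $B_n$ is at most
\[
[G:N_n]^s\,p^{-\delta w_n}.
\]
By \ref{cond:A} and the inequality $w_n\geq n$, this is at most
$p^{-\delta n/2}$ for all large $n$. By the Borel--Cantelli lemma,
$\limsup_nB_n$ is a null set.

Every non-generic tuple belongs to $\limsup_nB_n$ for some choice of
$(s,\cR,\delta)$, and there are only countably many such choices.
\end{proof}

We will apply the lemma in the following form.

\begin{corollary}\label{cor:basis}
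There is a subset $\Omega\subseteq G$ of cardinality $\cont$ such that every
finite tuple of distinct elements of $\Omega$ is generic.
\end{corollary}

\begin{proof}
A theorem of Mycielski \cite{Mycielski} says that if $C_t\subseteq[0,1]^t$ is a
Lebesgue null set for each $t\geq1$, then there is a nonempty perfect subset of
$[0,1]$ no tuple of distinct points of which lies in any $C_t$. The group $G$ is
infinite and metrizable, so with its Haar measure it is Borel isomorphic to
$[0,1]$ with Lebesgue measure. Now apply Mycielski's theorem to the null sets
given by Lemma~\ref{lem:generic}.
\end{proof}

\section{The ring-theoretic input}

We use the rank ultraproduct of the rings $\End(W_n)$, as in
\cite{ElekSzabo,AP}. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$.
For $a=(a_n)\in\prod_n\End(W_n)$ put
\[
\rk(a)=\lim_{n\to\omega}\frac{\rank(a_n)}{w_n},
\]
and let
\[
\cM=\prod_n\End(W_n)\Big/\{a:\rk(a)=0\}.
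\]
The ring $\cM$ is von Neumann regular: for every $a$ there is $b$ with $aba=a$.
The function $\rk$ descends to a rank function on $\cM$ in the sense of
\cite[Chapter~16]{Goodearl}. Being a metric ultraproduct, $\cM$ is complete for
the metric $\rk(a-b)$.

The one substantial fact we need is that the completion of a von Neumann regular
ring with respect to a rank function is regular and is left and right
self-injective \cite[Theorems~19.6 and~19.7]{Goodearl}.

\begin{lemma}\label{lem:ring}
The homomorphism $\pi:G\to\cM^\times$, $g\mapsto(\pi_n(g))$, is continuous.
Its image lies in a closed separable unital subring $Q\subseteq\cM$ which is
injective as a left module over itself.
\end{lemma}

\begin{proof}
If $\varepsilon$ and $K$ are as in \ref{cond:B}, then
\[
\rk(\pi(gk)-\pi(g))=\rk(\pi(k)-1)\leq\varepsilon
\qquad(g\in G,\ k\in K).
\]
Thus $\pi$ is continuous. So $\pi(G)$ is a compact metric space, and it has a
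countable dense subset $Y$.

Start with the unital subring generated by $Y$. For each of its elements $a$,
adjoin an element $b\in\cM$ with $aba=a$, and repeat this countably many times.
The union is a countable regular subring $Q_0\subseteq\cM$, and $\rk$ restricts
to a rank function on it. Let $Q$ be its closure. Then $Q$ is separable and
contains $\pi(G)$. Since $\cM$ is complete, $Q$ is the rank completion of $Q_0$,
and hence it is left self-injective.
\end{proof}

Fix such a ring $Q$. A \emph{cocycle} is a map $c:G\to Q$, not assumed to be
continuous, such that
\[
c(gh)=c(g)+\pi(g)c(h)\qquad(g,h\in G).
\]
Let $E$ be the quotient of the free left $Q$-module with basis
$(e_g)_{g\in G}$ by the submodule generated by all the elements
\[
e_{gh}-e_g-\pi(g)e_h,
\]
and write $\bar e_g$ for the image of $e_g$ in $E$. Every $Q$-linear map
$\varphi:E\to Q$ gives a cocycle $g\mapsto\varphi(\bar e_g)$.

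\begin{lemma}[Independence]\label{lem:independence}
Let $y\in G^t$ be a generic tuple with distinct entries. Then
$\bar e_{y_1},\ldots,\bar e_{y_t}$ are linearly independent over $Q$.
\end{lemma}

\begin{proof}
Suppose that $\sum_{j=1}^tq_j\bar e_{y_j}=0$, with $q_j\in Q$. Only finitely
many defining relations of $E$ are needed to derive this equality. Hence there
are distinct elements $x_1,\ldots,x_s\in G$ with $(x_1,\ldots,x_t)=y$, a system
$\cR$ of which $x$ is a solution, and elements $\lambda_r\in Q$, $r\in\cR$, such
that
\begin{equation}\label{eq:relation}
\sum_{j=1}^tq_je_{x_j}
=\sum_{r=(a,b,c)\in\cR}\lambda_r\bigl(e_{x_c}-e_{x_a}-\pi(x_a)e_{x_b}\bigr)
\end{equation}
in the free module.

Choose sequences $(q_{j,n})_n$ and $(\lambda_{r,n})_n$ representing $q_j$ and
$\lambda_r$. Define linear maps $\Phi_n,\Psi_n:W_n^s\to W_n$ by
\begin{align*}
\Phi_n(v)&=\sum_{j=1}^tq_{j,n}v_j,\\
\Psi_n(v)&=\sum_{r=(a,b,c)\in\cR}\lambda_{r,n}\bigl(v_c-v_a-\pi_n(x_a)v_b\bigr).
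\end{align*}
The restrictions of $\Phi_n$ and of $\Psi_n$ to the $i$th summand of $W_n^s$
represent the coefficients of $e_{x_i}$ on the two sides of
\eqref{eq:relation}. These coefficients are equal in $\cM$ for every $i$, so
\begin{equation}\label{eq:small-rank}
\lim_{n\to\omega}\frac{\rank(\Phi_n-\Psi_n)}{w_n}=0.
\end{equation}

The map $\Psi_n$ vanishes on $Z_n(\cR,x)$, and therefore
\[
\dim\Phi_n\bigl(Z_n(\cR,x)\bigr)\leq\rank(\Phi_n-\Psi_n).
\]
Since $\Phi_n$ factors through the projection $W_n^s\to W_n^t$, we obtain
\[
\rank(q_{j,n})\leq\rank(\Phi_n)
\leq\rank(\Phi_n-\Psi_n)+\codim Z_n^t(\cR,x).
\]
Divide by $w_n$ and take the limit along $\omega$. By \eqref{eq:small-rank} and
the genericity of $y$, we get $\rk(q_j)=0$. Thus $q_j=0$ for every $j$.
\end{proof}

\begin{proposition}\label{prop:interpolation}
Let $\Omega$ be as in Corollary~\ref{cor:basis}. Every function
$f:\Omega\to Q$ extends to a cocycle $c:G\to Q$.
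\end{proposition}

\begin{proof}
By Lemma~\ref{lem:independence}, the elements $\bar e_y$, $y\in\Omega$, form a
basis of a free submodule $E_0\subseteq E$. So there is a $Q$-linear map
$E_0\to Q$ which sends $\bar e_y$ to $f(y)$. By Lemma~\ref{lem:ring}, it extends
to a $Q$-linear map $\varphi:E\to Q$. Put $c(g)=\varphi(\bar e_g)$.
\end{proof}

We can now state the general form of our result.

\begin{theorem}\label{thm:criterion}
Let $G$ be a metrizable profinite group with an admissible sequence of sections.
Then $G$ has a discontinuous homomorphism to a Polish group with a bi-invariant
metric, and the separable norms on $G$ induce $2^{\cont}$ distinct topologies.
\end{theorem}

\begin{proof}
A matrix $X\in\mathrm M_2(Q)$ is represented by endomorphisms $X_n$ of
$W_n\oplus W_n$. Put $\rk(X)=\lim_{n\to\omega}\rank(X_n)/w_n$. Then
\begin{equation}\label{eq:entries}
\max_{i,j}\rk(X_{ij})\leq\rk(X)\leq\sum_{i,j}\rk(X_{ij}),
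\end{equation}
so $\mathrm M_2(Q)$ is complete and separable for the metric $\rk(X-Y)$. On
$\GL_2(Q)$ this metric is bi-invariant. Inversion is an isometry of $\GL_2(Q)$,
because $X^{-1}-Y^{-1}=X^{-1}(Y-X)Y^{-1}$. Hence a limit of invertible matrices
is invertible, and $\GL_2(Q)$ is a Polish group.

For every subset $A\subseteq\Omega$, use Proposition~\ref{prop:interpolation} to
choose a cocycle $c_A$ which equals $1$ on $A$ and $0$ on $\Omega\setminus A$.
The cocycle identity says that
\[
\rho_A:G\longrightarrow\GL_2(Q),\qquad
\rho_A(g)=\begin{pmatrix}\pi(g)&c_A(g)\\0&1\end{pmatrix},
\]
is a homomorphism. Let $|\cdot|$ be a norm inducing the profinite topology of
$G$, and set
\[
\nu_A(g)=|g|+\rk(\rho_A(g)-1).
\]
This is a norm on $G$. It is separable, since $g\mapsto(g,\rho_A(g))$ embeds
$(G,\nu_A)$ isometrically in the separable metric space $G\times\GL_2(Q)$,
equipped with the sum metric.

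Let $\mathcal T_A$ be the topology induced by $\nu_A$. By \eqref{eq:entries},
the map $c_A$ is $\mathcal T_A$-continuous. Therefore
\[
U_A=\{g\in G:\rk(c_A(g))>1/2\}\in\mathcal T_A,
\qquad
U_A\cap\Omega=A.
\]
A separable metrizable topology has at most $\cont$ open sets. So a given
topology equals $\mathcal T_A$ for at most $\cont$ of the $2^{\cont}$ sets $A$,
and there are $2^{\cont}$ distinct topologies among the $\mathcal T_A$. Norms
cannot induce more than this, as there are only $2^{\cont}$ real functions on
$G$.

Finally, if $\rho_A$ is continuous, then $\mathcal T_A$ is the profinite
topology. Hence $\rho_A$ is discontinuous for all but at most $\cont$ sets $A$.
\end{proof}

\section{Exponential growth and admissible sections}

Let $P$ be a finitely generated pro-$p$ group, and let $I$ be the augmentation
ideal of $\F_p[[P]]$. The Zassenhaus filtration of $P$ consists of the open
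characteristic subgroups
\[
D_m=\{g\in P:g-1\in I^m\}\qquad(m\geq1).
\]
They satisfy
\begin{equation}\label{eq:zassenhaus}
[D_i,D_j]\leq D_{i+j},\qquad D_i^p\leq D_{pi}.
\end{equation}
With $\ell_i=\dim D_i/D_{i+1}$, Jennings' formula reads
\begin{equation}\label{eq:jennings}
\mathcal H_P(t)=\prod_{i\geq1}\bigl(1+t^i+\cdots+t^{(p-1)i}\bigr)^{\ell_i};
\end{equation}
see \cite[Chapters~11 and~12]{DDMS}. For $m\geq0$, put
\[
b(m)=\log_p[P:D_{m+1}]=\ell_1+\cdots+\ell_m.
\]

\begin{lemma}\label{lem:records}
If $P$ has exponential growth, then there are $\mu>1$ and infinitely many
integers $m$ such that
\begin{equation}\label{eq:record}
b(m-j)\leq\mu^{-j}b(m)\qquad(0\leq j\leq m).
\end{equation}
Moreover, $b(m)\to\infty$.
\end{lemma}

\begin{proof}
For $0<t<1$, formula \eqref{eq:jennings} gives
\[
\log\mathcal H_P(t)\leq\frac1{1-t}\sum_{i\geq1}\ell_it^i
\leq\frac1{1-t}\sum_{i\geq1}b(i)t^i.
\]
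Choose $t$ at which $\mathcal H_P$ diverges, and choose $\mu$ with
$1<\mu<1/t$. Then the sequence $\mu^{-m}b(m)$ is unbounded. Consequently there
are infinitely many $m$ at which it is at least as large as at all smaller
indices, which is \eqref{eq:record}. The function $b$ is nondecreasing and
unbounded, so it tends to infinity.
\end{proof}

\begin{proposition}\label{prop:sections}
Let $G$ be a finitely generated profinite group, and let $H$ be an open normal
subgroup whose maximal pro-$p$ quotient $P$ has exponential growth. Then $G$ has
an admissible sequence of sections.
\end{proposition}

\begin{proof}
Let $K_i\leq H$ be the inverse image of $D_i\leq P$. It is open and invariant
under all continuous automorphisms of $H$, so it is normal in $G$.

Let $\mu$ be as in Lemma~\ref{lem:records}, and let $m$ run through the integers
satisfying \eqref{eq:record}. Put $h=\lfloor m/2\rfloor$ and
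\[
N=K_{h+1},\qquad L=K_{m+1},\qquad W=N/L\cong D_{h+1}/D_{m+1}.
\]
Since $2(h+1)\geq m+1$, the inclusions \eqref{eq:zassenhaus} show that $W$ is an
elementary abelian $p$-group. Its dimension is $w=b(m)-b(h)$. By
\eqref{eq:record},
\[
b(h)\leq\mu^{-m/2}b(m).
\]
Thus $w\geq b(m)/2$ for large $m$, and so $w\to\infty$. Also
\[
\log_p[G:N]=\log_p[G:H]+b(h)=o(w),
\]
which is condition \ref{cond:A}.

Now fix $j\geq1$ and $k\in K_j$, and let $m\geq2j$. Then
$D_{m-j+1}\leq D_{h+1}$, and by \eqref{eq:zassenhaus} the element $k$ acts
trivially on the subspace $D_{m-j+1}/D_{m+1}$ of $W$. This subspace has
codimension $b(m-j)-b(h)$. Hence, for large $m$, the rank of $k-1$ on $W$ is at
most
\[
b(m-j)\leq\mu^{-j}b(m)\leq2\mu^{-j}w.
\]
Given $\varepsilon>0$, condition \ref{cond:B} therefore holds with $K=K_j$, as
soon as $2\mu^{-j}\leq\varepsilon$.

It remains to pass to a subsequence $m_1<m_2<\cdots$ along which the dimensions
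satisfy $w_n\geq n$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A finitely generated profinite group is metrizable. By
Proposition~\ref{prop:sections}, $G$ has an admissible sequence of sections, so
Theorem~\ref{thm:criterion} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
(i) Let $G$ be the Galois group in question. By class field theory, the
abelianization of an open subgroup of $G$ is the $2$-class group of the
corresponding number field. Hence $G$ is FAb.

Exactly six primes ramify in $\mathbb Q(\sqrt{-30030})$, so by genus theory the
generator rank of $G$ is $d=5$. Shafarevich's bound for an imaginary quadratic
field shows that the relation rank satisfies $r\leq d+1=6$; see
\cite{Roquette}. The Golod--Shafarevich inequality says that
\[
(1-dt+rt^2)\,\mathcal H_G(t)\geq1
\]
at every $t\in(0,1)$ where the series converges \cite{ErshovSurvey}. The first
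factor is negative at $t=2/5$. Thus $G$ has exponential growth, and
Theorem~\ref{thm:main} applies.

(ii) Every finite-index subgroup of a group with Property~$(T)$ has finite
abelianization. Hence a profinite group containing a dense image of such a group
is FAb. For every sufficiently large $p$, Ershov \cite{Ershov} constructs a
group with Property~$(T)$ whose pro-$p$ completion is Golod--Shafarevich, and
Theorem~\ref{thm:main} applies to this completion.

(iii) For $n\geq4$ the group $\Aut(F_n)$ has Property~$(T)$
\cite{KNO,KKN,Nitsche}, so its profinite completion is FAb. Fix a prime $p$, and
let $\Gamma$ be the kernel of $\Aut(F_n)\to\GL_n(\F_p)$. The closure of $\Gamma$
is an open normal subgroup of the completion, and its maximal pro-$p$ quotient
is the pro-$p$ completion $P$ of $\Gamma$. Since $\Gamma$ is finitely generated,
the coefficients of $\mathcal H_P$ are the numbers
$\dim I_\Gamma^m/I_\Gamma^{m+1}$, where $I_\Gamma$ is the augmentation ideal of
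$\F_p[\Gamma]$. We show that they are at least $2^m$.

Let $x_1,\ldots,x_n$ be a basis of $F_n$, and let $J$ be the augmentation ideal
of $\F_p[F_n]$. The graded algebra $\bigoplus_mJ^m/J^{m+1}$ is the free
associative algebra on the classes $X_i$ of $x_i-1$. The group $\Gamma$ acts
trivially on $J/J^2$, and hence on every $J^m/J^{m+1}$. Consequently
$\theta\mapsto\theta\cdot(x_3-1)$ induces a linear map
\[
I_\Gamma^m/I_\Gamma^{m+1}\longrightarrow J^{m+1}/J^{m+2}.
\]
Let $\alpha_i\in\Gamma$ be conjugation by $x_i$. Since
$(\alpha_i-1)\cdot a=(x_ia-ax_i)x_i^{-1}$, this map sends
$(\alpha_{i_1}-1)\cdots(\alpha_{i_m}-1)$ to the iterated ring commutator
\[
[X_{i_1},[X_{i_2},\ldots,[X_{i_m},X_3]\ldots]].
\]
When $i_1,\ldots,i_m\in\{1,2\}$, the only monomial of this element which ends in
$X_3$ is $X_{i_1}\cdots X_{i_m}X_3$. So these $2^m$ elements are linearly
independent. Thus $P$ has exponential growth, and Theorem~\ref{thm:main}
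applies.
\end{proof}

We end with the positive result. Its proof combines the Baire category theorem
with the commutator lemma behind Serre's theorem on finite-index subgroups of
pro-$p$ groups.

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Let $G$ be an FAb pro-$p$ group whose $d$-generated open subgroups form a base
at the identity, and let $\nu$ be a separable norm on $G$. Topological notions
below refer to the profinite topology. Given $\varepsilon>0$, put
$U=\{g:\nu(g)<\varepsilon\}$.

Countably many translates of $U$ cover $G$. By the Baire category theorem,
$\overline U$ has nonempty interior. Hence the closure of $U^{-1}U$ is a
neighborhood of the identity, and it contains a $d$-generated open subgroup $K$.
The Frattini subgroup of $K$ is open, so $U^{-1}U$ meets each of its cosets in
$K$. It follows that $K$ has topological generators
$u_1,\ldots,u_d\in U^{-1}U$.

Every element of $\overline{[K,K]}$ has the form
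\[
[z_1,u_1]\cdots[z_d,u_d],\qquad z_i\in K;
\]
see the proof of \cite[Proposition~1.19]{DDMS}. Since
$\nu([z_i,u_i])\leq2\nu(u_i)\leq4\varepsilon$, the norm $\nu$ is at most
$4d\varepsilon$ on $\overline{[K,K]}$. This subgroup is open, because $G$ is
FAb.

As $d$ does not depend on $\varepsilon$, the identity map $G\to(G,\nu)$ is
continuous. It is a bijection from a compact space to a Hausdorff space, and
hence a homeomorphism.
\end{proof}

\end{document}
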